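# Sums and products of randomly rotated matrices determine their terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the inverse of the probabilistic Horn problem. Finitely many unknown matrices are rotated independently at random and added, and only the law of the spectrum of the sum is observed. We prove that this law determines the number of summands and the spectrum of each one, up to order and scalar shifts. The result holds over the real, complex and quaternionic numbers, with no genericity assumption. It follows from a unique factorization theorem for convolutions of orbital measures on every irreducible symmetric space of noncompact type and on its tangent space. The terms remain identifiable under two classes of unknown noise, and they can be estimated at a polynomial rate. The corresponding statement for compact symmetric spaces is false.

## 1 Introduction

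Describing the spectrum of a sum of matrices with given spectra is a classical problem. In its probabilistic form, one considers

$$S=U_1A_1U_1^*+\dots+U_mA_mU_m^*, \tag{1}$$

where the $A_i$ are fixed Hermitian matrices and the $U_i$ are independent and Haar distributed. The possible spectra of $S$ were conjectured by Horn [7] and determined by Klyachko [8] and Knutson and Tao [9]. The law of the spectrum was studied in [3, 14], among many other works.

These results concern the direct problem, in which the $A_i$ are known. We ask the inverse question: does the law of the spectrum of $S$ determine $m$ and the spectra of the $A_i$? In the large-dimensional limit the answer is no. The free convolution of two symmetric Bernoulli laws is an arcsine law, so two summands cannot be told apart from one. We know of no printed conjecture for fixed dimension, and we have not found the question answered.

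The closest results concern representations. Rajan [10] proved that a tensor product of nontrivial irreducible representations of a complex simple Lie algebra determines its factors. Venkatesh and Viswanath [13] extended this to Kac–Moody algebras by studying the logarithm of the Weyl numerator, and Reif and Venkatesh [12] pursued that method. For complex matrices with simple spectra, the Laplace transform of a term of (1) is a Weyl numerator divided by a Vandermonde determinant, so these arguments can be adapted. Two obstacles arise otherwise. Over the real numbers there is no such formula. Moreover, repeated eigenvalues, and in particular low-rank terms, have no counterpart among Weyl numerators, whose weights are always regular.

We answer the question in all these cases at once. At high frequency, each Laplace transform is close to an exponential sum whose coefficients depend on the direction of the frequency. Following [13], we take formal logarithms and isolate one coefficient by means of a chromatic polynomial. The new step deals with repeated eigenvalues. The coefficients have poles along certain root hyperplanes, and these poles separate terms with different multiplicity patterns.

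Section 2 states the general theorem, applies it to matrix models and treats unknown noise. Section 3 gives a rate of estimation, and Section 4 lists remaining questions. The longer proofs are in the appendices.

## 2 Identifiability results

### 2.1 General theorem

We make one standing assumption.

**H1.** $G$ is a connected noncompact simple real Lie group with finite centre.

Let $K$ be a maximal compact subgroup, $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition and $\mathfrak a\subset\mathfrak p$ a maximal abelian subspace. The Killing form $\langle\cdot,\cdot\rangle$ identifies $\mathfrak a$ with its dual. The restricted root system is irreducible, and may be non-reduced. We denote its multiplicities by $m_\alpha$, its simple roots by $\alpha_1,\dots,\alpha_r$, its Weyl group by $W$ and its open positive chamber by $\mathfrak a_+$. Put $\rho=\frac12\sum_{\alpha>0}m_\alpha\alpha$.

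A *step* is a nonzero element of the closure of $\mathfrak a_+$. Given steps $\lambda_1,\dots,\lambda_m$ and independent Haar elements $k_0,\dots,k_m$ of $K$, the *additive* and *multiplicative* models are

$$S=\sum_{i=1}^m \mathrm{Ad}(k_i)\lambda_i\in\mathfrak p,\qquad P=k_0e^{\lambda_1}k_1\cdots e^{\lambda_m}k_m\in G .$$

The case $m=0$ is allowed.

**Theorem 1.** *In either model, two finite lists of steps that produce the same law have the same length and coincide up to order.*

The proof is given in Appendix A. It uses the transforms, defined for $\zeta\in\mathfrak a_{\mathbb C}$ by

$$\Phi_\lambda(\zeta)=\int_Ke^{\langle\zeta,\mathrm{Ad}(k)\lambda\rangle}dk\quad\text{(additive)},\qquad \Phi_\lambda(\zeta)=\int_Ke^{\langle\zeta-\rho,H(e^\lambda k)\rangle}dk\quad\text{(multiplicative)}.$$

Here $H$ is the Iwasawa projection, $g\in Ke^{H(g)}N$. Both functions are entire, of exponential type and $W$-invariant. The product $\prod_i\Phi_{\lambda_i}$ is the Laplace transform of $S$ restricted to $\mathfrak a_{\mathbb C}$, or the spherical transform of $P$, respectively [6, Chapter IV].

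**Comments on the assumptions of Theorem 1.** Steps may be repeated and may lie on walls of the chamber. No bound on their number is known in advance.

Simplicity of $G$ is needed. On a product of two spaces, the step $(\lambda,\lambda')$ has the same law as the sum of the steps $(\lambda,0)$ and $(0,\lambda')$.

Noncompactness is needed too. On the sphere $S^3=SU(2)$, a uniformly oriented step of length $t$ has Fourier coefficients $\sin(lt)/(l\sin t)$, $l\ge1$. For $0<t<\pi/4$, consider the two lists of lengths

$$(\pi/2,\ \pi/2,\ 2t)\qquad\text{and}\qquad(\pi/2,\ t,\ \pi/2+t).$$

Both give the coefficient $0$ for even $l$ and $\sin(2lt)/(l^3\sin 2t)$ for odd $l$. They therefore produce the same law.

### 2.2 Identification of matrix models

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$. All $U_i$ and $V_i$ below are independent Haar unitary matrices over $\mathbb F$.

**Corollary 2.**

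1. *Let $A_1,\dots,A_m$ be non-scalar $n\times n$ Hermitian matrices. The law of the eigenvalues of $\sum U_iA_iU_i^*$ determines $m$ and the spectra of the $A_i$, up to order and to shifts $A_i\mapsto A_i+c_iI$ with $\sum c_i=0$.*
2. *Let $A_1,\dots,A_m$ be nonzero $p\times q$ matrices, with $p\ne q$ if $\mathbb F=\mathbb R$. The law of the singular values of $\sum U_iA_iV_i$ determines $m$ and the singular values of each $A_i$, up to order.*
3. *Let $A_1,\dots,A_m$ be invertible $n\times n$ matrices, none of them a multiple of a unitary matrix. The law of the singular values of $U_0A_1U_1\cdots A_mU_m$ determines $m$ and the singular values of each $A_i$, up to order and to scalings $A_i\mapsto c_iA_i$ with $c_i>0$ and $\prod c_i=1$.*

*Proof.* Each random matrix has an invariant law, which is determined by the law of its eigenvalues or singular values. For 1, subtract the scalar parts and use the additive model for $SL_n(\mathbb F)$. For 2, use the additive model for $SO_0(p,q)$, $SU(p,q)$ or $Sp(p,q)$. For 3, normalize the product of the singular values of each $A_i$ to one and use the multiplicative model for $SL_n(\mathbb F)$. In 3, signs and phases of determinants do not affect the law of the singular values. ∎

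### 2.3 Unknown noise

Now suppose that we observe $S+Z$ or $PZ$, where $Z$ is independent of the signal and has an unknown law. We consider two classes of noise.

**H2.** The transform of $Z$ converges everywhere and has no complex zero. In the additive model this is the Laplace transform. In the multiplicative model, $Z$ is $K$-bi-invariant and this is its spherical transform.

**H3.** The model is additive and $\mathfrak p=\mathfrak p_1\oplus\mathfrak p_2$ is a fixed orthogonal decomposition, in which each summand contains a regular element. The two components of $Z$ are independent.

Assumption H2 covers infinitely divisible noise on $\mathfrak p$ with all exponential moments, and Brownian motion on $G/K$ run for an unknown time. Assumption H3 requires no moments. For Hermitian matrices, after removing the trace, it holds whenever the diagonal of $Z$ is independent of its off-diagonal part. It thus covers every noise with independent entries on and above the diagonal.

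**Theorem 3.** *Suppose that two pairs, each made of a list of steps and a noise, produce the same law of the observation. If both noises satisfy H2, or both satisfy H3, then the two lists coincide up to order.*

The proof is given in Appendix B. Under H3 it relies on an identifiability theorem of Gassiat, Le Corff and Lehéricy [5].

## 3 Upper bounds

Consider the additive model without noise. Fix an integer $m$ and $R>0$. Let $\Theta$ be the set of $m$-tuples of elements of the closed chamber with norm at most $R$. Zero entries are allowed, so that $m$ is only an upper bound on the number of steps. Write $S_\theta$ for the corresponding sum, and put

$$d(\theta,\theta')=\min_{\sigma\in\mathfrak S_m}\sum_{i=1}^m|\lambda_i-\lambda'_{\sigma(i)}|.$$

**Theorem 4.** *There are finitely many $K$-invariant polynomials $p_1,\dots,p_L$ on $\mathfrak p$ and constants $C>0$, $\kappa\in(0,1]$ such that $M(\theta)=(\mathbb E\,p_l(S_\theta))_{l\le L}$ satisfies*

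$$d(\theta,\theta')\le C\,|M(\theta)-M(\theta')|^\kappa\qquad(\theta,\theta'\in\Theta).$$

*Let $\widehat M_N$ be the empirical moments of $N$ independent observations, and let $\widehat\theta_N$ be a measurable minimizer of $|M(\cdot)-\widehat M_N|$ on $\Theta$. Then*

$$\sup_{\theta\in\Theta}\mathbb E_\theta\,d(\widehat\theta_N,\theta)^2=O(N^{-\kappa}).$$

In the matrix models, this estimator uses only the observed eigenvalues or singular values. The proof, in Appendix C, gives no explicit value of $L$ or $\kappa$.

## 4 Conclusion and future works

Theorem 1 shows that a finite convolution of orbital measures factors uniquely, on every irreducible symmetric space of noncompact type and on its tangent space. Several questions remain.

- The proof selects a minimal step, so it does not cover convergent infinite sums.
- The optimal exponent in Theorem 4 is unknown.
- For compact spaces, one may ask for all identities like the one on $S^3$.
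- Real square matrices are excluded from Corollary 2(2), because their orbits under two full orthogonal groups can be disconnected.

## Appendix A. Proof of Theorem 1

The two models are treated together. For $\xi\in\mathfrak a_+$, a step $\lambda$ and $v\in W\lambda$, define

$$a_{\lambda,v}(\xi)=\prod_{\substack{\alpha>0\\ \langle\alpha,v\rangle<0}} i^{\,m_\alpha}\ \cdot\ \frac{\prod_{\alpha>0,\ \alpha\perp v}\langle\alpha,\xi\rangle^{m_\alpha/2}}{\prod_{\alpha>0,\ \alpha\perp\lambda}\langle\alpha,\xi\rangle^{m_\alpha/2}}. \tag{2}$$

In particular, $a_{\lambda,\lambda}=1$.

### A.1 High-frequency behaviour

**Lemma 5.** *Let $n_\lambda=\sum_{\alpha>0,\ \alpha\not\perp\lambda}m_\alpha$. For each $\xi\in\mathfrak a_+$ there is $c_\lambda(\xi)\ne0$ such that, for every $z\in\mathfrak a_{\mathbb C}$, as $T\to+\infty$,*

$$\Phi_\lambda(iT\xi+z)=c_\lambda(\xi)\,T^{-n_\lambda/2}\Big(\sum_{v\in W\lambda}a_{\lambda,v}(\xi)\,e^{\langle iT\xi+z,v\rangle}+O(T^{-1})\Big).$$

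*Proof.* In both models, $\Phi_\lambda(iT\xi+z)$ is an oscillatory integral over the compact manifold $\mathrm{Ad}(K)\lambda$, of dimension $n_\lambda$. The phase is $\langle\xi,\mathrm{Ad}(k)\lambda\rangle$ or $\langle\xi,H(e^\lambda k)\rangle$.

We use the following facts from Duistermaat, Kolk and Varadarajan [4, §§1, 5, 6]. For regular $\xi$, the critical points correspond to the elements $v\in W\lambda$. At such a point, the projection to $\mathfrak a$ (orthogonal or Iwasawa) equals $v$. The tangent space is the orthogonal sum of the root subspaces $\mathfrak k_\alpha\subset\mathfrak k$, of dimension $m_\alpha$, over the $\alpha>0$ with $\alpha\not\perp v$. The Hessian is diagonal in this decomposition, with eigenvalue $-\langle\alpha,\xi\rangle\, b(\langle\alpha,v\rangle)$ on $\mathfrak k_\alpha$. Here $b(t)=t$ in the additive model and $b(t)=e^{-t}\sinh t$ in the multiplicative model.

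The critical points are thus nondegenerate. The invariant measure has the same density at all of them. By stationary phase, the contribution of $v$ is a constant independent of $v$, times $T^{-n_\lambda/2}e^{\langle iT\xi+z,v\rangle}$, times

$$\prod_{\alpha>0,\ \alpha\not\perp v}\big(\langle\alpha,\xi\rangle\,|b(\langle\alpha,v\rangle)|\big)^{-m_\alpha/2}\,e^{-i\pi m_\alpha\operatorname{sgn}\langle\alpha,v\rangle/4}.$$

In the multiplicative model there is an extra factor $e^{-\langle\rho,v\rangle}$.

The products of the $|\langle\alpha,v\rangle|^{m_\alpha}$ and of the $|\sinh\langle\alpha,v\rangle|^{m_\alpha}$ over these roots do not depend on $v\in W\lambda$. In the multiplicative model, the factors $e^{-t}$ in $b$ contribute $e^{\langle\rho,v\rangle}$, which cancels the extra factor. Dividing by the coefficient for $v=\lambda$ gives (2). ∎

### A.2 Reduction to a formal identity

For $v\in W\lambda$, the vector $\lambda-v$ is a nonnegative combination of simple roots. Let $y^\gamma$ stand for $e^{-\langle z,\gamma\rangle}$, and set

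$$E_\lambda=\sum_{v\in W\lambda}a_{\lambda,v}(\xi)\,y^{\lambda-v}.$$

This exponential sum has constant term $1$. Its formal logarithm is well defined, since a given exponent is a sum of nonzero vectors $\lambda-v$ in only finitely many ways.

Suppose that two lists of steps give the same law, so that $\prod_i\Phi_{\lambda_i}=\prod_j\Phi_{\lambda'_j}$. Fix $\xi\in\mathfrak a_+$. By Dirichlet's theorem, there is a sequence $T\to\infty$ along which $e^{iT\langle\xi,v\rangle}\to1$ for all the finitely many $v$ involved.

Apply Lemma 5 along this sequence. A product of nonzero exponential sums is nonzero, so the powers of $T$ on the two sides agree. In the limit, the two products of exponential sums are proportional. Dividing each by its highest term gives $\prod_iE_{\lambda_i}=\prod_jE_{\lambda'_j}$.

Let $\nu_\mu$ be the number of occurrences of the step $\mu$ in the first list minus the number in the second. Then

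$$\sum_\mu\nu_\mu\log E_\mu=0\qquad\text{for every }\xi\in\mathfrak a_+. \tag{3}$$

Theorem 1 therefore follows from the next statement.

**Proposition 6.** *If finitely many complex numbers $\nu_\mu$, indexed by distinct steps, satisfy (3), then they are all zero.*

### A.3 Two elementary lemmas

For a step $\mu$, write $g_i(\mu)=\langle\mu,\alpha_i^\vee\rangle\ge0$ and $I(\mu)=\{i:g_i(\mu)>0\}$. We regard the indices as the nodes of the Dynkin diagram.

**Lemma 7.** *Let $\mu$ be a step.*

1. *If $v=\mu-\sum p_i\alpha_i\in W\mu$, then for each $i$ either $p_i=0$ or $p_i\ge g_i(\mu)$.*
2. *For $J\subset I(\mu)$, the vector $v_J=\mu-\sum_{i\in J}g_i(\mu)\alpha_i$ lies in $W\mu$ if and only if no two nodes of $J$ are adjacent. In that case $v_J=s_J\mu$, where $s_J$ is the product of the commuting simple reflections $s_i$, $i\in J$.*

*Proof.* One passes from $\mu$ to $v$ by simple reflections, each of which subtracts a positive multiple of a simple root. Subtracting $\alpha_j$, $j\ne i$, cannot decrease the pairing with $\alpha_i^\vee$. So the first use of $s_i$ subtracts at least $g_i(\mu)\alpha_i$. This proves 1.

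For 2, a direct computation gives

$$|v_J|^2=|\mu|^2+2\sum_{i<j,\ i,j\in J}g_i(\mu)g_j(\mu)\langle\alpha_i,\alpha_j\rangle.$$

This is less than $|\mu|^2$ if two nodes of $J$ are adjacent. Otherwise $v_J=s_J\mu$. ∎

For a finite graph $\Gamma$, put

$$u(\Gamma)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!,$$

where $\pi$ ranges over the partitions of the vertices into independent sets. The next lemma is classical, and its use for unique factorization is due to [13].

**Lemma 8.** *If $\Gamma$ is connected, then $u(\Gamma)\ne0$.*

*Proof.* The chromatic polynomial of $\Gamma$ is $\sum_\pi x(x-1)\cdots(x-|\pi|+1)$, so $u(\Gamma)$ is its coefficient of $x$. Hence $u$ vanishes on disconnected graphs, equals $1$ on a single vertex, and satisfies $u(\Gamma)=u(\Gamma-e)-u(\Gamma/e)$. By induction on the number of edges, $(-1)^{|\Gamma|-1}u(\Gamma)\ge1$ for connected $\Gamma$ with $|\Gamma|$ vertices. See also [11]. ∎

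### A.4 Proof of Proposition 6

Suppose that some $\nu_\mu$ is nonzero, and discard the steps with $\nu_\mu=0$.

**Step 1: choice of a coefficient.** Among the sets $I(\mu)$, choose one, $I$, that is minimal for inclusion. Among the steps with $I(\mu)=I$, choose $\lambda$ minimizing $\sum_ig_i(\mu)$. Put

$$\gamma=\sum_{i\in I}g_i(\lambda)\alpha_i,$$

and let $L_\mu(\xi)$ be the coefficient of $y^\gamma$ in $\log E_\mu$. It is a finite linear combination of products of the functions $a_{\mu,v}$. By (3),

$$\sum_\mu\nu_\mu L_\mu=0\qquad\text{on }\mathfrak a_+. \tag{4}$$

Suppose that $I(\mu)=I$ and that $\gamma$ is a sum of vectors $\mu-v$. Lemma 7(1) gives $g_i(\mu)\le g_i(\lambda)$ for all $i\in I$. The choice of $\lambda$ then forces $\mu=\lambda$. So every $\mu\ne\lambda$ with $L_\mu\not\equiv0$ satisfies $I(\mu)\ne I$. By minimality of $I$, such a $\mu$ satisfies

$$I(\mu)\not\subset I. \tag{5}$$

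For $\mu=\lambda$, Lemma 7 shows that the only vectors $\lambda-v$ in a decomposition of $\gamma$ are the $\lambda-v_J$, and that the sets $J$ partition $I$. Write $a_J=a_{\lambda,v_J}$. Expanding the logarithm gives

$$L_\lambda=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}a_J, \tag{6}$$

where $\pi$ ranges over the partitions of $I$ into sets containing no two adjacent nodes.

**Step 2: continuation to root hyperplanes.** Let $\mathcal C$ be the set of connected components of the Dynkin diagram with $I$ removed. It may be empty. For $C\in\mathcal C$, the sum $\theta_C=\sum_{j\in C}\alpha_j$ is a root [2, Chapter VI, §1.6]. Put $M_C=m_{\theta_C}+m_{2\theta_C}>0$, where $m_{2\theta_C}=0$ if $2\theta_C$ is not a root.

The support of a root is connected. So a root in the span of the $\theta_C$ is a multiple of a single $\theta_C$. We can therefore choose $\xi_0\in\mathfrak a$ orthogonal to all the $\theta_C$ and to no root that is not such a multiple. Complete the forms $\langle\theta_C,\xi\rangle$ to affine coordinates centred at $\xi_0$, substitute

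$$\langle\theta_C,\xi\rangle=\sigma_C^2,$$

and work in a small polydisc in the resulting coordinates.

Continue all the functions $\langle\alpha,\xi\rangle^{1/2}$, $\alpha>0$, from $\mathfrak a_+$ to this polydisc along one fixed path avoiding the complex root hyperplanes. If $\alpha$ is a multiple of $\theta_C$, the result is a nonzero constant times $\sigma_C$. Otherwise it is holomorphic and nowhere zero on the polydisc. By (2),

$$a_{\mu,v}=h_{\mu,v}\prod_{C\in\mathcal C}\sigma_C^{\,M_C(\mathbf 1[\theta_C\perp v]-\mathbf 1[\theta_C\perp\mu])}, \tag{7}$$

with $h_{\mu,v}$ holomorphic and nowhere zero. Polynomial identities among the $a_{\mu,v}$ persist under continuation. In particular, (4) and (6) become identities between Laurent series in the $\sigma_C$.

If $\mu$ satisfies (5), then $g_j(\mu)>0$ for some node $j$ of some $C\in\mathcal C$. Thus $\langle\theta_C,\mu\rangle>0$, and by (7) no negative power of this $\sigma_C$ occurs in $L_\mu$.

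It now suffices to find a nonzero Laurent coefficient of $L_\lambda$ at a monomial in which every $\sigma_C$ has a negative exponent. That coefficient cannot cancel in (4), which contradicts $\nu_\lambda\ne0$. If $\mathcal C$ is empty, no step satisfies (5), and we only need $L_\lambda\not\equiv0$.

**Step 3: the most singular term.** Let $N(C)\subset I$ be the set of nodes adjacent to $C$, and put $d_C=|N(C)|$. The Dynkin diagram is connected and $I$ is nonempty, so $d_C\ge1$. We have $\theta_C\perp\lambda$, and

$$\langle\theta_C,v_J\rangle=-\sum_{i\in J}g_i(\lambda)\langle\theta_C,\alpha_i\rangle .$$

This is positive if $J$ meets $N(C)$ and zero otherwise. By (7), the order in $\sigma_C$ of the term of (6) indexed by $\pi$ is

$$-M_C\cdot\#\{J\in\pi:\ J\cap N(C)\ne\emptyset\}\ \ge\ -M_Cd_C. \tag{8}$$

Define a graph $\Gamma$ on $I$ by joining two nodes if they are adjacent in the Dynkin diagram or belong to the same $N(C)$. This graph is connected, because the Dynkin diagram is. Equality holds in (8) for every $C$ exactly when all the blocks of $\pi$ are independent in $\Gamma$.

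We claim that

$$a_J=\prod_{i\in J}a_{\{i\}}\qquad\text{if $J$ is independent in $\Gamma$}. \tag{9}$$

The map $s_J$ sends the positive multiples of $\alpha_i$, $i\in J$, to negative roots, and permutes the other positive roots. Since $\langle\alpha,v_J\rangle=\langle s_J\alpha,\lambda\rangle$, the positive roots with $\langle\alpha,v_J\rangle<0$ are exactly those multiples. So the first factor of (2) is multiplicative in $J$.

Let $\Sigma_C^+$ be the set of positive roots supported in $C$. The positive roots orthogonal to $\lambda$ form the disjoint union of the $\Sigma_C^+$. Those orthogonal to $v_J$ are their images under $s_J$. The second factor of (2) is thus

$$\prod_{C\in\mathcal C}\ \prod_{\alpha\in\Sigma_C^+}\left(\frac{\langle s_J\alpha,\xi\rangle}{\langle\alpha,\xi\rangle}\right)^{m_\alpha/2}.$$

At most one node $i\in J$ belongs to $N(C)$. On $\Sigma_C^+$, the map $s_J$ acts as $s_i$ if there is such a node, and as the identity otherwise. So this factor is also multiplicative, which proves (9).

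By (8) and (9), the coefficient of $\prod_C\sigma_C^{-M_Cd_C}$ in $L_\lambda$ is $u(\Gamma)$ times its coefficient in $\prod_{i\in I}a_{\{i\}}$. The latter is nonzero by (7), and $u(\Gamma)\ne0$ by Lemma 8. This is the coefficient required in Step 2. Proposition 6 and Theorem 1 follow. ∎

## Appendix B. Proof of Theorem 3

Write $\Phi=\prod_i\Phi_{\lambda_i}$ and $\Phi'=\prod_j\Phi_{\lambda'_j}$.

**Under H2.** Taking transforms shows that $\Phi/\Phi'$ is an entire function on $\mathfrak a_{\mathbb C}$ without zeros, say $e^f$. On each complex line through the origin, it is an entire quotient of functions of exponential type, so it has order at most one. By Hadamard's theorem, $f$ is affine on each such line. Its homogeneous expansion then shows that $f$ is affine.

The linear part of $f$ is $W$-invariant, hence zero. Both $\Phi$ and $\Phi'$ equal $1$ at $\zeta=0$ in the additive model, and at $\zeta=\rho$ in the multiplicative model. Thus $\Phi=\Phi'$, and the argument of Appendix A.2 applies.

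**Under H3.** We use [5, Theorem 1], in the following special case. Let $X$ and $X'$ be bounded random vectors in $\mathfrak p_1\oplus\mathfrak p_2$. Assume that neither Laplace transform vanishes identically when one of its two block variables is fixed at a complex value. Let $Z$ and $Z'$ each have independent blocks and be independent of $X$ and $X'$ respectively. If $X+Z$ and $X'+Z'$ have the same law, then the laws of $X$ and $X'$ differ by a translation.

We check the condition on the Laplace transforms. Let $\mathcal L_\lambda$ be the Laplace transform on $\mathfrak p_{\mathbb C}$ of the invariant measure on $\mathrm{Ad}(K)\lambda$. Fix $X_0\in\mathfrak p_{\mathbb C}$ and a regular element $Y$ of $\mathfrak p_1$ or $\mathfrak p_2$. The function $\langle Y,\cdot\rangle$ has a unique maximizer $x_\lambda$ on the orbit. As $t\to+\infty$, the invariant measure tilted by $e^{t\langle Y,\cdot\rangle}$ concentrates at $x_\lambda$. Hence

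$$\mathcal L_\lambda(X_0+tY)/\mathcal L_\lambda(tY)\longrightarrow e^{\langle X_0,x_\lambda\rangle}\ne0 .$$

Every finite product of the $\mathcal L_\lambda$ is therefore nonzero at $X_0+tY$ for large $t$, which gives the condition.

The laws of the two sums thus differ by a translation. Both sums have mean zero, since $\mathfrak p$ has no nonzero $K$-fixed vector. So their laws are equal, and Theorem 1 concludes. ∎

## Appendix C. Proof of Theorem 4

For every $K$-invariant polynomial $p$, the moment $\mathbb E\,p(S_\theta)$ is a polynomial in $\theta\in\mathfrak a^m$. By Hilbert's basis theorem, the ideal generated by all the differences $\mathbb E\,p(S_\theta)-\mathbb E\,p(S_{\theta'})$ is generated by finitely many of them. Let these correspond to $p_1,\dots,p_L$.

If $M(\theta)=M(\theta')$, all invariant moments of $S_\theta$ and $S_{\theta'}$ agree. The two laws are invariant and compactly supported, so they are equal. Theorem 1 then gives $d(\theta,\theta')=0$.

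The functions $d(\theta,\theta')$ and $|M(\theta)-M(\theta')|$ are continuous and semialgebraic on the compact semialgebraic set $\Theta^2$. The first vanishes wherever the second does. Łojasiewicz's inequality [1, Corollary 2.6.7] gives the stated bound, with some $\kappa\in(0,1]$.

Finally, the definition of the estimator gives $|M(\widehat\theta_N)-M(\theta)|\le2|\widehat M_N-M(\theta)|$. The observations are bounded by $mR$, so $\mathbb E_\theta|\widehat M_N-M(\theta)|^2=O(1/N)$ uniformly in $\theta$. Jensen's inequality gives the rate. ∎
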